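\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Ocl}{\Omega^1_{\mathrm{cl}}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Res}{Res}

\title{Higher genus free energies of integrable systems}
\author{Claude}
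\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The periods of an integrable system define a prepotential $F_0$ on its base. When the fibres are Jacobians of curves in a foliated symplectic surface, topological recursion extends $F_0$ to free energies $F_h$ of every genus. We construct such free energies, and their two-parameter refinement, from the integrable system alone. For any Lagrangian fibration over affine space with local sections and nodal fibres in codimension one, we prove that the refined holomorphic anomaly equations and the conifold gap conditions have a common solution to all orders. For conical systems, with or without masses, there is a unique homogeneous solution. For Hitchin systems its unrefined part is the free energy of topological recursion, which is therefore determined by the special K\"ahler geometry. The proof converts a solution into a deformation quantisation of the total space, where the obstruction lies in a torsion-free sheaf.
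\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\pi:M\to\cB$ be an integrable system. By this we mean that $(M,\omega)$ is a holomorphic symplectic manifold of dimension $2g$, that $\cB$ is a complex manifold, and that $\pi$ is flat and projective with connected Lagrangian fibres. This paper attaches higher genus free energies to $\pi$ without the use of spectral curves.

Let $D\subset\cB$ be the discriminant, and let $\Lambda$ be the local system $H_1(M_b;\mathbb Z)$ on $\cB-D$. Fix a polarisation $\langle\ ,\ \rangle$ on $\Lambda$, namely a positive multiple of the skew form of a relatively ample line bundle. Each $\gamma\in\Lambda_\C$ gives a closed 1-form $dP_\gamma=\oint_\gamma\omega$, and the local primitives $P_\gamma$ embed $\cB-D$ locally as a Lagrangian submanifold of $\Lambda_\C^*$ \cite{DM}. A \emph{frame} is a symplectic basis $a_i,b_i$ of $\Lambda_\C$ with a choice of primitives
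\[ z^i=\frac{1}{2\pi i}P_{a_i},\qquad w_i=P_{b_i}, \]
such that the $z^i$ are local coordinates. In a frame $w_i=\partial_iF_0(z)$, and $F_0$ is the prepotential. Repeated indices are summed.

Suppose that the fibres are Jacobians of curves in a symplectic surface. Given a foliation of the surface, topological recursion \cite{EO} computes the Taylor series of $F_0$. This is due to Baraglia and Huang \cite{BH} for cotangent bundles and to Chaimanowong, Norbury, Swaddle and Tavakol \cite{CNST} in general. The recursion also produces functions $F_h$ for $h\geq1$, which Kontsevich and Soibelman \cite{KS18} interpret as a quantisation of the Lagrangian $\cB-D$. Both \cite{KS18} and \cite{CNST} raise the problem of defining the $F_h$ without the foliation. Since $F_0$ needs neither the surface nor the curves, one can ask whether the $F_h$ can do without these as well.

There is a well-known candidate for such a definition. Let $\lambda,\nu$ be formal parameters and put $\hbar=\lambda\nu$. In Nekrasov's notation $(\lambda,\nu)=(-\epsilon_1,\epsilon_2)$, and the \emph{unrefined} case is $\lambda=\nu$. A \emph{wave function} assigns to each frame a series $\cF(z;\lambda,\nu)=F_0+O(\lambda,\nu)$, up to an additive constant, in such a way that the left ideal of the Moyal algebra annihilating $\exp(\cF/\hbar)$ does not depend on the frame. Along the family of frames $(z^i+\tau\kappa^{ij}w_j,\,w_i)$, with $\kappa$ symmetric, this means that
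\begin{equation}\label{hae}
\partial_\tau\cF=-\tfrac12\kappa^{ij}\left(\partial_i\cF\,\partial_j\cF+\hbar\,\partial_i\partial_j\cF\right)+\text{constant}.
\end{equation}
This is Witten's form \cite{Wit} of the holomorphic anomaly equation \cite{BCOV}, in the refined version of \cite{HK12,KW}. It leaves one function undetermined at each order, so boundary conditions along $D$ are needed.

\begin{definition}\label{nodal}
The integrable system is \emph{nodal} if $\pi$ has a section near every point of $\cB$, and the following holds over $\cB^\circ=\cB-Z$ for some closed analytic set $Z$ of codimension at least two. Each singular fibre is irreducible and has connected singular locus, and near its singular points $\pi$ has the form $(x,y,s,s')\mapsto(xy,s)$ with $s,s'\in\C^{g-1}$.
\end{definition}

These are the fibres of type $I_1$ in \cite{HO}. The fibres over $Z$ may have arbitrary singularities. Near a point of $D\cap\cB^\circ$ there is a primitive vanishing cycle $\delta$, and the monodromy is $\gamma\mapsto\gamma+\frac1m\langle\delta,\gamma\rangle\delta$ for some $m>0$. For a principal polarisation $m=1$. The function $t=P_\delta/2\pi i$, normalised to vanish on $D$, is a local equation for $D$. A \emph{conifold frame} is a frame with $a_1=\delta$ and $z^1=t$ in which the $z^i$ remain coordinates along $D$. Put
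\begin{equation}\label{G}
G(t;\lambda,\nu)=\frac{\lambda\partial_t/2}{\sinh(\lambda\partial_t/2)}\;\frac{\nu\partial_t/2}{\sinh(\nu\partial_t/2)}\left(\tfrac12t^2\log t-\tfrac34t^2\right).
\end{equation}
Up to normalisation this is the asymptotic series of the logarithm of Barnes' double gamma function. In the unrefined case it is
\begin{equation}\label{Gun}
\tfrac12t^2\log t-\tfrac34t^2-\frac{\hbar}{12}\log t+\sum_{h\geq2}\frac{B_{2h}}{2h(2h-2)}\hbar^ht^{2-2h}.
\end{equation}
A \emph{solution} is a wave function on $\cB-D$ that satisfies the \emph{gap condition}
\begin{equation}\label{gap}
\cF=\frac1m\,G(t;m\lambda,\nu)+\Phi,\qquad \Phi\text{ holomorphic across }D,
\end{equation}
in a conifold frame at each point of $D\cap\cB^\circ$.

\begin{theorem}\label{exist}
Every nodal integrable system over a base with $H^1(\cB,\Ocl)=0$ has a solution.
\end{theorem}

Here $\Ocl$ is the sheaf of closed holomorphic 1-forms. The condition on the base holds for $\C^g$, and for any Stein manifold with $H^2(\cB;\C)=0$. It continues to hold after an analytic subset of codimension at least three is removed. It cannot be dropped, by Remark~\ref{compact}.

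Solving \eqref{hae} subject to \eqref{gap} is the method of direct integration of Huang and Klemm \cite{HK07,HK12}, developed further in \cite{HKR,HKK}. The difficulty is that the problem is overdetermined. At each order the gap prescribes a principal part along the smooth locus of $D$. Such a principal part need not come from any function near a singular point of $D$, for instance near an Argyres--Douglas point. In practice the conditions are found to be consistent order by order. The proofs of consistency to all orders that we know rest on an independent model for the answer, such as topological recursion. The recursion satisfies the unrefined anomaly equation \cite{EMO,KS18}, and the gap was proved for the Painlev\'e~I curve in \cite{IILZ} and for large classes of spectral curves by Chen, Chen, Fang and Zong \cite{CCFZa,CCFZb}. A refined recursion is available for curves of degree two \cite{KO,Osu}. For compact Calabi--Yau threefolds, Tu \cite{Tu} obtains an unrefined wave function from categorical enumerative invariants. Theorem~\ref{exist} uses no such model, and the fibres need not be Jacobians.

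Call the system \emph{conical} if $\cB$ is $\C^g$, possibly with an analytic subset of codimension at least three removed, and $\C^*$ acts on $M$, scaling $\omega$ with positive weight and covering a linear action on $\cB$ with positive weights. We rescale the weights so that $\omega$ has weight one. A solution is \emph{homogeneous} if it is even in $(\lambda,\nu)$ and the part of $d\cF$ of degree $k$ has weight $2-k$.

\begin{theorem}\label{unique}
A conical nodal integrable system has exactly one homogeneous solution $\cF^{\mathrm{can}}$. If $m=1$ on every component of $D$, then $\cF^{\mathrm{can}}$ is symmetric in $\lambda$ and $\nu$, so that
\[ \cF^{\mathrm{can}}=\sum_{n,h\geq0}(\lambda-\nu)^{2n}\hbar^hF_{n,h}. \]
In that case it depends only on the special K\"ahler structure $(\Lambda_\C,\langle\ ,\ \rangle,dP)$ and the $\C^*$-action on $\cB$.
\end{theorem}

We now return to curves. Let $\cB$ parametrise a locally complete family of compact curves in a symplectic surface $X$, whose compactified Jacobians form a nodal integrable system. Let $X$ carry a foliation that is tangent to each smooth curve at finitely many points, simply so for the general curve. Suppose that the general singular curve has one node, with both branches transverse to the foliation.

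\begin{theorem}\label{TR}
The free energy $\sum_h\hbar^hF_h$ of topological recursion is an unrefined solution. If the family is conical, for a $\C^*$-action on $X$ that preserves the foliation, then it equals $\cF^{\mathrm{can}}|_{\lambda=\nu}$.
\end{theorem}

The first assertion adapts \cite{EMO,CCFZa,CCFZb} to this setting. The second shows that in the conical case the $F_h$ are invariants of the integrable system, so they do not depend on the foliation or on the surface.

\begin{corollary}\label{hitchin}
Let $C$ be a curve of genus $g_C\geq2$, and let $N\geq2$ with $(N,g_C)\neq(2,2)$. The topological recursion free energies of the rank $N$ spectral curves in $T^*C$ are determined in every genus by the special K\"ahler geometry of the Hitchin base. They have a unique homogeneous refinement satisfying \eqref{hae} and \eqref{gap}.
\end{corollary}

Many Seiberg--Witten geometries become nodal only after masses are turned on. Integrable systems with masses are defined in Section~\ref{sec:mass}.

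\begin{theorem}\label{mass}
Consider a nodal integrable system with masses over $\C^{g+r}$, the masses being the last $r$ coordinates. It has a solution that is holomorphic in the masses. If it is conical, it has a unique homogeneous solution, up to functions of the masses alone.
\end{theorem}

The idea of the proof is as follows. A wave function gives operators $\hat P_\gamma$ on a quantised cotangent bundle of $\cB$. Their flows define an action of $\Lambda$, and the quotient is a deformation quantisation of $M$ over $\cB-D$, with Planck constant $\nu$ and a further parameter $\lambda$. The difference equation of the double gamma function shows that this quantisation extends over the nodes of the singular fibres. The obstruction to solving \eqref{hae} and \eqref{gap} at the next order lives at $Z$, and we identify it with the obstruction to continuing the quantisation of $M$. The latter is a section of $R^2\pi_*\cO_M$, which is locally free by a theorem of Matsushita. So it vanishes.

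That the $\Omega$-background should be described by a Lagrangian in a quantised total space is the proposal of Nekrasov and Witten \cite{NW}, following Nekrasov and Shatashvili \cite{NS}. Garay and van Straten \cite{GvS} used torsion-freeness to remove the anomalies in quantising commuting Hamiltonians. The double gamma function plays a related role in \cite{BBS}. All our series are formal in $\lambda$ and $\nu$, and we make no comparison with instanton sums.

Section~\ref{sec:wave} treats nodal fibres, wave functions and examples. Section~\ref{sec:quant} builds the quantisation of $M$ from a solution. Theorems~\ref{exist}, \ref{unique} and \ref{mass} are proved in Section~\ref{sec:proof}, and Theorem~\ref{TR} in Appendix~\ref{sec:TR}.

\section{Special geometry and wave functions}\label{sec:wave}

Put $R=\C[[\lambda,\nu]]$, with maximal ideal $\fm$. For $U\subset\cB$ open write $M_U=\pi^{-1}(U)$.

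\subsection{Nodal fibres}
A covector at $b\in\cB$ defines a vector field along $M_b$, so 1-forms on $\cB$ act on $M$ by their time-one flows. Any local section $\sigma$ becomes Lagrangian after translation by a suitable primitive of $\pm\sigma^*\omega$. Given a Lagrangian section $\sigma$ over $U$, flowing from $\sigma$ defines a local symplectomorphism
\[ \varepsilon:T^*U\to M_U. \]
Over $U-D$ it is the quotient by the translations $dP_\gamma$, $\gamma\in\Lambda$. If $z^i$ are coordinates on $U$, we write $p_i$ for the fibre coordinates, with $\{p_i,z^j\}=\delta_i^j$.

\begin{lemma}\label{classical}
Let $U$ be a small neighbourhood of $b\in D\cap\cB^\circ$.
\begin{enumerate}
\item There are a local equation $t$ of $D$, a class $\delta\in\Lambda$ with $P_\delta=2\pi it$, and a surjection $\ell:\Lambda\to\mathbb Z$, such that
\[ P^{\reg}_\gamma=P_\gamma-\ell(\gamma)(t\log t-t) \]
is holomorphic on $U$. Moreover $\langle\delta,\cdot\rangle=m\ell$ with $m\neq0$.
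\item The map $\varepsilon$ identifies the complement of the critical set in $M_U$ with the quotient of $T^*U$ by the translations $dP_\gamma$, where over $D$ only $\gamma\in\ker\ell$ is used.
\item Each critical point has a polydisc neighbourhood $V$ on which $t=xy$. On $V_x=\{x\neq0\}$ and $V_y=\{y\neq0\}$ the map $\varepsilon$ has inverses $\varepsilon_x^{-1}$ and $\varepsilon_y^{-1}$, single-valued modulo $dP_\delta$. On the overlap $\varepsilon_x^{-1}=\varepsilon_y^{-1}+dP_{\gamma_0}$, with $\ell(\gamma_0)=1$.
\item There is a conifold frame with $b_1=\gamma_0/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Vey's normal form \cite{Vey} we may take the coordinates of Definition~\ref{nodal} to be Darboux, with $\{x,y\}=1$ and $s'$ conjugate to $s$. The flow of $t=xy$ has period $2\pi i$ near the critical point, hence on all of $M_U$. This gives $\delta$. The smooth locus of a fibre is connected, so it is a single orbit, and $\varepsilon$ maps onto it. The Lagrangian sections $\{x=c,\,s'=0\}$ and $\{y=c,\,s'=0\}$ are therefore translates of $\sigma$ by closed holomorphic 1-forms. It follows that
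\[ \varepsilon_x^{-1}=\log x\,dt+s'\,ds+\alpha_x,\qquad \varepsilon_y^{-1}=-\log y\,dt+s'\,ds+\alpha_y, \]
with $\alpha_x,\alpha_y$ closed and holomorphic on $U$. Their difference is a period $dP_{\gamma_0}=\log t\,dt+\alpha_x-\alpha_y$.

Let $\Lambda_b\subset T_b^*U$ be the stabiliser of $\sigma(b)$. It is the first homology group of the smooth locus of $M_b$, and its elements extend to holomorphic periods on $U$. A nearby fibre is obtained from this smooth locus by inserting one connected neck, and $\gamma_0$ crosses the neck once. Hence $\Lambda=\Lambda_b\oplus\mathbb Z\gamma_0$, and we let $\ell$ be the second projection. The monodromy $\gamma\mapsto\gamma+\ell(\gamma)\delta$ preserves the polarisation, which forces $\langle\delta,\cdot\rangle=m\ell$ with $m=\langle\delta,\gamma_0\rangle$. This proves (1)--(3).

The map $P^{\reg}:U\to\Lambda_\C^*$ differs from $P$ by a symplectic shear. It is an immersion at $b$, because the lattice $\Lambda_b$ of rank $2g-1$ spans $T_b^*U$. So the kernel of $\gamma\mapsto dP^{\reg}_\gamma(b)$ is a Lagrangian subspace of $\Lambda_\C$, and it does not contain $\delta$. Choose a Lagrangian complement $A$ that contains $a_1=\delta$. Let $a_2,\dots,a_g$ be a basis of $A\cap\gamma_0^\perp$, and complete $b_1=\gamma_0/m$ to a symplectic basis.
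\end{proof}

\subsection{Wave functions}
Let $P:U\to\Lambda_\C^*$ be a Lagrangian embedding. Let $\cW$ be the sheaf on $U$ of functions on the formal neighbourhood of $P(U)$, with coefficients in $R$ and with the Moyal product normalised by $[w_i,z^j]=\hbar\delta_i^j$. The Moyal product is invariant under affine symplectic maps, so these sheaves glue over $\cB-D$.

Fix a frame and a series $\cF\equiv F_0$ modulo $\fm$, and put $\eta_i=w_i-\partial_i\cF(z)$. Then $[\eta_i,z^j]=\hbar\delta_i^j$ and $[\eta_i,\eta_j]=0$. Every section of $\cW$ is uniquely an ordered series $\sum_Jf_J(z)\,\eta^J$, since this holds modulo $\fm$. Hence the left ideal $\cJ(\cF)=\sum_i\cW\eta_i$ is a complement to the functions of $z$. Following \cite{KS18}, a \emph{wave function} is a sheaf of left ideals $\cJ\subset\cW$ that is locally of this form.

\begin{lemma}\label{frames}
A wave function has the form $\cJ(\cF)$ in every frame, for a unique $d\cF$. Suppose that two wave functions agree modulo $\fm^{k+1}$. Then $d(\cF_2-\cF_1)$ modulo $\fm^{k+2}$ is a closed 1-form on $U$ that does not depend on the frame.
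\end{lemma}

\begin{proof}
Let $(z',w')$ be another frame. The map from functions of $z'$ to $\cW/\cJ\cong\cO_U[[\lambda,\nu]]$ is bijective modulo $\fm$, hence bijective. So $w_i'-\phi_i(z')\in\cJ$ for unique $\phi_i$. The commutator of two such elements is $\hbar(\partial_j\phi_i-\partial_i\phi_j)$. It lies in $\cJ$, so it vanishes, and $\phi_i=\partial_i\cF'$. Now $\cJ(\cF')\subset\cJ$, and these are complements to the same subspace, so they are equal.

Let $I$ be the ideal of $P(U)$. The natural map $\cJ_1\to\cW/\cJ_2$ induces a homomorphism $I/I^2\to\cO_U\otimes\fm^{k+1}/\fm^{k+2}$. The Poisson bracket identifies $I/I^2$ with the tangent sheaf of $U$. In any frame this identification sends $w_i-\partial_iF_0$ to $\partial_i$, and the homomorphism becomes $d(\cF_2-\cF_1)$.
\end{proof}

\begin{lemma}\label{heat}
Let a series $\cF\equiv F_0$ be given in each frame, depending holomorphically on the frame. It is a wave function if and only if \eqref{hae} holds and $d(\cF-F_0)$ depends only on the span of the $a_i$.
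\end{lemma}

\begin{proof}
Consider a wave function. A change of frame that preserves the span of the $a_i$ changes $z$ affinely and adds the same quadratic polynomial to $\cF$ and to $F_0$. Next put $z_\tau=z+\tau\kappa w$. For any function $\phi$ we have, at $\tau=0$,
\[ \partial_\tau\phi(z_\tau)=\kappa^{jk}\left(\partial_j\phi\star w_k+\tfrac\hbar2\partial_j\partial_k\phi\right)\equiv\kappa^{jk}\left(\partial_j\phi\,\partial_k\cF+\tfrac\hbar2\partial_j\partial_k\phi\right)\mod\cJ. \]
Differentiating $w_i-\partial_i\cF_\tau(z_\tau)\in\cJ$ now gives the $z^i$-derivative of \eqref{hae}.

Conversely, compare the given series with the wave function that agrees with it in one frame. By \eqref{hae}, the lowest order term of the difference has vanishing $\tau$-derivative at a fixed point of $U$, up to a constant. The possible spans of the $a_i$ form an affine space, and every tangent direction to it arises from some $\kappa$. So the difference is constant.
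\end{proof}

\subsection{The gap condition}\label{sec:gap}
Work near a point of $D\cap\cB^\circ$, and write $G=G(t;m\lambda,\nu)$. Let $\cW^{\reg}$ be the Moyal algebra of the embedding $P^{\reg}$, which is defined on all of $U$. The time-one flow of the derivation $\frac1{m\hbar}[G(t),\cdot\,]$ is an isomorphism $\cW^{\reg}\to\cW$ over $U-D$. It satisfies
\begin{equation}\label{shear}
P_\gamma\longmapsto P_\gamma-\ell(\gamma)\,G'(t),
\end{equation}
and it fixes every function of the $P_\gamma$ with $\gamma\in\delta^\perp$. In every conifold frame it therefore carries $\cJ(\Phi)$ to $\cJ(G/m+\Phi)$. Thus the solutions on $U$ correspond to the wave functions of $P^{\reg}$. In particular \eqref{gap} does not depend on the conifold frame, by Lemma~\ref{frames}. It does not depend on the sign of $\delta$ either, since $G(-t)-G(t)$ is a polynomial.

Let $\cS_k$ be the sheaf on $\cB^\circ$ of solutions modulo $\fm^{k+1}$. We have shown that solutions exist locally on $\cB^\circ$, that $\cS_0$ is a point, and that
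\begin{equation}\label{torsor}
\cS_{k+1}\to\cS_k\ \text{ is a torsor under }\ \Ocl\otimes S,\qquad S=\fm^{k+1}/\fm^{k+2}.
\end{equation}
Everything so far holds equally well after setting $\lambda=\nu$.

\subsection{Examples}\label{sec:ex}
Let $C$ and $N$ be as in Corollary~\ref{hitchin}. The Hitchin base is $\bigoplus_{j=1}^NH^0(C,K_C^j)$, with weights $j$. The curves that split into pieces of degrees $N_1$ and $N_2$ have codimension $2N_1N_2(g_C-1)-1\geq3$. Let $\cB$ be the complement of these loci. Over $\cB$ all Higgs bundles are stable, so the compactified Jacobians form a smooth symplectic manifold, and in a suitable degree it has the Hitchin section.

The general singular spectral curve has a single node \cite[Section~1]{KP}. Its branches are not vertical. Indeed, the pairs consisting of a spectral curve and a singular point form an affine bundle over $T^*C$, and the second vertical derivative of the equation does not vanish identically on it. The compactified Jacobian of an irreducible curve with one node is of type $I_1$. So the system is conical and nodal with $m=1$, and Corollary~\ref{hitchin} follows from Theorems~\ref{unique} and \ref{TR}.

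For an example without curves, take the intermediate Jacobian fibration of a general cubic fourfold \cite{LSV}. It is a nodal system over $\mathbb P^5$, and Theorem~\ref{exist} applies over the complement of any hyperplane.

\begin{remark}\label{compact}
A nodal system over $\mathbb P^g$ with $D\neq\emptyset$ has no solution. Modulo $\hbar$ the algebra $\cW$ is commutative, so Lemma~\ref{frames} shows that the degree one part of $d\cF$ is a global holomorphic 1-form, hence zero. The coefficient of $\lambda^2$ is then a global logarithmic 1-form with residues $-m/24$ along $D$. These all have the same sign, which is impossible.
\end{remark}

\section{Quantisation of the total space}\label{sec:quant}

In this section $\sigma$ is a fixed Lagrangian section of $\pi$.

\subsection{Quantisations of finite level}\label{sec:level}
On a Darboux chart consider $\cO[[\lambda,\nu]]$, with the Moyal product for the parameter $\nu$ and the bracket $[a,b]_\nu=(ab-ba)/\nu$. Its reduction modulo $\fm^{k+1}$, with both operations, is the \emph{model of level $k$}. We allow $k=\infty$. A \emph{quantisation of level $k$} of a symplectic manifold is a sheaf locally isomorphic to the model. Isomorphisms are $R$-linear, are given by differential operators, preserve both operations, and are the identity modulo $\fm$. Holomorphic functions of commuting sections are defined by Taylor expansion. We use the following standard facts; compare \cite{BK} and \cite[Chapter~2]{KaS}.
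\begin{enumerate}
\item[(Q1)] A \emph{Darboux system}, that is, a set of sections with canonical brackets whose symbols are coordinates, determines a unique isomorphism with the model. Darboux systems, and hence isomorphisms, lift locally from level $k$ to level $k+1$. Indeed, the error in the brackets is a closed 2-form, and the Poincar\'e lemma removes it.
\item[(Q2)] The automorphisms of level $k+1$ that are trivial at level $k$ are locally $1+\xi_h$, where $\xi_h=\{\cdot,h\}$ and $h\in\cO\otimes S$. They are central, and they form the sheaf $\cH\otimes S$, where $\cH=\cO/\C$.
\item[(Q3)] An isomorphism between two quantisations that is defined outside an analytic subset of codimension two extends uniquely, by Hartogs' theorem.
\end{enumerate}
By (Q1) and (Q2), the liftings of a quantisation from level $k$ to level $k+1$ form a gerbe. There is an obstruction in $H^2(\cH)\otimes S$, and two global liftings differ by a class in $H^1(\cH)\otimes S$.

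A \emph{quantisation of $\sigma$} is a left ideal $\cI$ that is locally generated by the $p_i$ of a Darboux system $(z,p)$ with $\sigma=\{p=0\}$. It is closed under the bracket. The proof of Lemma~\ref{frames} shows that in any other such system it is generated by the $p_i-\alpha_i(z)$, for a unique closed 1-form $\alpha\equiv0$ modulo $\fm$. This has two consequences. First, $\cI$ extends across subsets of $\sigma$ of codimension two. Second, the liftings of $\cI$ from level $k$ to a given quantisation of level $k+1$ form a torsor under $\Ocl\otimes S$ on the base, and $1+\xi_h$ acts on it by $\pm\,d(\sigma^*h)$.

\subsection{Quantum periods}
Let $\cF$ be a solution on a small open set $U\subset\cB^\circ$. Choose a frame, and take it to be a conifold frame if $U$ meets $D$. Let $\cA$ be the model on $T^*U$ in the coordinates $(z,p)$, and let $\cI=\sum_i\cA p_i$. Define $\hat P_\gamma$, linearly in $\gamma$, by
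\begin{equation}\label{qper}
\hat P_{a_i}=2\pi i\,z^i,\qquad \hat P_{b_i}=\lambda p_i+\partial_i\cF(z).
\end{equation}
The symbol of $\hat P_\gamma$ is $P_\gamma$, and the brackets $[\hat P_\gamma,\hat P_{\gamma'}]_\nu$ are constants. By \eqref{gap}, $\hat P_\gamma$ is holomorphic across $D$ when $\ell(\gamma)=0$. A change of the primitives shifts $P_\gamma$ and $\hat P_\gamma$ by the same constant, and will play no role.

\begin{lemma}\label{rigid}
Let $\xi$ be a symplectic vector field on $T^*U$, tangent to the zero section, such that each $\xi(z^i)$ is a function on $U$. Then $\xi=\xi_v$ for a unique fibrewise linear function $v$. Consequently the triple $(\cA,\cI,\hat P)$ has no non-trivial automorphisms, at any level.
\end{lemma}

\begin{proof}
The field $\xi$ projects to a vector field on $U$. After subtracting the cotangent lift of that field, it is vertical and symplectic. It is then the translation by a 1-form, which vanishes by the tangency condition. For the last statement, apply this to the lowest order term of an automorphism.
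\end{proof}

\begin{lemma}\label{indep}
Up to unique isomorphism, the triple $(\cA,\cI,\hat P)$ does not depend on the frame.
\end{lemma}

\begin{proof}
Suppose first that $U$ does not meet $D$. The formula
\[ \rho\Big(\sum_Jf_J(z)\,\eta^J\Big)=\sum_Jf_J(z)\,(\lambda p)^J \]
converges $\fm$-adically. Since $\hbar=\lambda\nu$, it defines a homomorphism $\rho:\cW(U)\to\cA(T^*U)$, and $\rho(P_\gamma)=\hat P_\gamma$. Let $(z',w')$ be a second frame, with generators $\eta_i'$ of the same ideal $\cJ$. Write $\eta_i'=c_i^j\eta_j$, and put
\[ \hat z'^i=\rho(z'^i),\qquad \hat p_i'=\rho(c_i^j)\,p_j,\qquad\text{so that}\quad\lambda\hat p_i'=\rho(\eta_i'). \]
These sections have canonical brackets, because $\lambda$ is not a zero divisor. The identification of $I/I^2$ with the tangent sheaf shows that $\rho(c_i^j)$ has symbol $\partial z^j/\partial z'^i$. So their symbols are the cotangent coordinates of the second frame, and the $\hat p_i'$ generate $\cI$. Finally
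\[ \lambda\hat p_i'+\partial_i\cF'(\hat z')=\rho(w_i')=\hat P_{b_i'}. \]
By (Q1) we obtain an isomorphism of triples, which is unique by Lemma~\ref{rigid}.

Near $D$ apply the same argument to $\cW^{\reg}$ and two conifold frames. The resulting isomorphism preserves $\cI$, $t$ and the sections $\hat P_\gamma-\ell(\gamma)G'(t)$. Hence it preserves the $\hat P_\gamma$.
\end{proof}

For $\gamma\in\Lambda$ let $T_\gamma$ be the time-one flow of the derivation $[\,\cdot\,,\hat P_\gamma]_\nu$. It is defined order by order in $\fm$. It is an automorphism of $\cA$ that covers the translation by $dP_\gamma$. The brackets of the $\hat P_\gamma$ are central, so $T_\gamma T_{\gamma'}=T_{\gamma+\gamma'}$. By Lemma~\ref{classical}(2), $\cA$ descends to a quantisation $Q(\cF)$ of the complement of the critical set in $M_U$, and $\cI$ gives a quantisation of $\sigma$.

At $\lambda=0$ the $\hat P_\gamma$ commute and descend to $Q(\cF)$. Then \eqref{qper} says that $\cF(z;0,\nu)$ is the generating function of the quantum action variables, as in \cite{NS}.

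\subsection{Extension over the nodes}
The next proposition is where the precise form of $G$ is needed.

\begin{proposition}\label{node}
The quantisation $Q(\cF)$ extends to $M_U$.
\end{proposition}

\begin{proof}
Extensions are unique by (Q3), so we may work in the neighbourhood $V$ of Lemma~\ref{classical}(3). Use the frame of Lemma~\ref{classical}(4), and put $\lambda'=m\lambda$ and $T=T_{\gamma_0}$. We have
\[ \hat P_{\gamma_0}=\lambda'p_1+G'(t)+m\,\partial_1\Phi(z). \]
At time $\tau$ its flow sends $t$ to $t-\tau\lambda'$ and fixes $z^j$ for $j\geq2$. Define
\[ \phi(t)=\frac{G(t)-G(t-\lambda')}{\lambda'},\qquad \Psi=m\int_0^1(\partial_1\Phi)(t-\tau\lambda',z^2,\dots,z^g)\,d\tau,\qquad \tilde p_i=p_i+\partial_i\Psi. \]
The series $\Psi$ is holomorphic on $U$, so $(z,\tilde p)$ is a Darboux system on $T^*U$. Integrating the flow gives
\[ T(t)=t-\lambda',\quad T(p_1)=\tilde p_1+\phi'(t),\qquad T(z^j)=z^j,\quad T(p_j)=\tilde p_j\quad(j\geq2). \]
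Definition \eqref{G} gives the difference equation
\[ \frac{\phi(t)-\phi(t-\nu)}{\nu}=\log\Big(t-\frac{\lambda'+\nu}{2}\Big). \]
Since $\tilde p_1t-t\tilde p_1=\nu$, it follows that
\begin{equation}\label{key}
T(e^{p_1})=e^{\tilde p_1+\phi'(t)}=e^{\tilde p_1}\exp\frac{\phi(t)-\phi(t-\nu)}{\nu}=e^{\tilde p_1}\Big(t-\frac{\lambda'+\nu}{2}\Big).
\end{equation}

The automorphism $T_\delta$ adds $2\pi i$ to $p_1$ and fixes the other coordinates. So, by means of $\varepsilon_y^{-1}$, the sections $t$, $z^j$, $\tilde p_j$ for $j\geq2$, and $\hat y=e^{-\tilde p_1}$, define sections of $Q(\cF)$ on $V_y$. In the same way $\varepsilon_x^{-1}$ turns $t$, $z^j$, $p_j$ and $e^{p_1}$ into sections on $V_x$. On the overlap these are $T(t)$, $T(z^j)$, $T(p_j)$ and $\hat x=T(e^{p_1})$. Hence $t$, $z^j$ and $\tilde p_j$ extend to $V_x\cup V_y$. By \eqref{key},
\[ \hat y\hat x=t-\frac{\lambda'+\nu}{2},\qquad \hat x\hat y-\hat y\hat x=\nu. \]
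Now $\hat x$ is invertible on $V_x$ and $\hat y$ is invertible on $V_y$, so the first identity extends both to $V_x\cup V_y$. Thus $(\hat x,\hat y,z^j,\tilde p_j)_{j\geq2}$ have canonical brackets on the complement of the critical set in $V$. Their symbols extend to $V$ by Hartogs' theorem and have canonical Poisson brackets, so they are local coordinates. By (Q1), $Q(\cF)$ is the restriction of the model in these coordinates.
\end{proof}

\subsection{Variation of the solution}
We use the following theorem of Matsushita \cite{Mat}. A proof for non-compact $M$ is in \cite{Sch}.
\begin{itemize}
\item[(M)] For an integrable system there are isomorphisms $R^j\pi_*\cO_M\cong\Omega^j_\cB$. For $j=1$ the isomorphism $\chi:\Omega^1_\cB\to R^1\pi_*\cO_M$ is induced by $\omega$ and the polarisation.
\end{itemize}
On a smooth fibre, $H^1(M_b,\cO)$ is the quotient of $\mathrm{Hom}(\Lambda,\C)$ by the linear functions on $T_b^*\cB$. Up to a constant factor, which we absorb into $\chi$, the map $\chi$ sends $dP_\gamma$ to the class of $\langle\gamma,\cdot\rangle$.

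\begin{proposition}\label{compare}
Let $\cF_1,\cF_2$ be solutions on $U\subset\cB^\circ$ that agree modulo $\fm^{k+1}$, and let $\beta_{12}\in\Ocl(U)\otimes S$ be their difference in \eqref{torsor}.
\begin{enumerate}
\item At level $k$, $Q(\cF_1)$ and $Q(\cF_2)$ are canonically isomorphic, together with their quantisations of $\sigma$.
\item The isomorphisms of level $k+1$ that lift this one form an $\cH\otimes S$-torsor on $M_U$. It is induced from a canonical $\cO\otimes S$-torsor $\cT_{12}$, whose class in $R^1\pi_*\cO_M\otimes S$ is $\chi(\beta_{12})$.
\item For three such solutions, composition lifts to associative isomorphisms $\cT_{12}+\cT_{23}\cong\cT_{13}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In any frame the two triples coincide at level $k$. The resulting isomorphism is unique by Lemma~\ref{rigid}. It commutes with the $T_\gamma$, so it descends, and it extends over the critical set by (Q3). This proves (1).

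Let $E$ be the sheaf on $U$ of those level $k+1$ isomorphisms $\iota:\cA_1\to\cA_2$ over $T^*U$ that lift the canonical one, carry $\cI_1$ to $\cI_2$, and for which
\[ c_\iota(\gamma)=\iota(\hat P_{1,\gamma})-\hat P_{2,\gamma} \]
is an $S$-valued function on the base. The identity map in any frame is a section of $E$. By Lemma~\ref{rigid}, $E$ is a torsor under the $S$-valued fibrewise linear functions $v$. On $T^*U$ consider the pairs $(\iota,h)$ with $h\in\cO\otimes S$, modulo
\[ \big((1+\xi_v)\iota,\,h\big)\sim(\iota,\,h+v). \]
They form an $\cO\otimes S$-torsor, which maps to the sheaf of all lifted isomorphisms by $(\iota,h)\mapsto(1+\xi_h)\iota$. We have $\iota\,T_{1,\gamma}=(1+\xi_{c_\iota(\gamma)})\,T_{2,\gamma}\,\iota$. So the action of $\gamma$ on isomorphisms lifts to
\[ (\iota,h)\longmapsto\big(\iota,\ h(z,p+dP_\gamma)-c_\iota(\gamma)\big). \]
This respects the equivalence, since replacing $\iota$ by $(1+\xi_v)\iota$ subtracts $v(dP_\gamma)$ from $c_\iota(\gamma)$. It is an action of $\Lambda$, so the torsor descends to a torsor $\cT_{12}$ on the complement of the critical set.

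Near a critical point the sheaf of lifted isomorphisms has a section, by Proposition~\ref{node} and (Q1). Its preimage in $\cT_{12}$ is a torsor under the constants. It is trivial, because the complement of the critical set is locally simply connected. So $\cT_{12}$ is trivial there, and it extends uniquely to $M_U$.

For $\iota$ the identity in a frame, $c_\iota(a_i)=0$ and $c_\iota(b_i)=-\beta_{12}(\partial_i)$. Hence the class of $\cT_{12}$ is $\chi(\beta_{12})$ over $U-D$, and so over $U$ by (M). This proves (2). For (3) put $(\iota,h)+(\iota',h')=(\iota'\iota,h+h')$, and note that $c_{\iota'\iota}=c_\iota+c_{\iota'}$.
\end{proof}

By part (1), a section $\cF^{(k)}$ of $\cS_k$ over $\cB^\circ$ defines a quantisation $Q_k$ of level $k$ of $M^\circ=\pi^{-1}(\cB^\circ)$, and a quantisation $\cI_k$ of $\sigma$ over $\cB^\circ$.

\section{Existence and uniqueness}\label{sec:proof}

\subsection{The local problem}\label{sec:local}
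In this subsection $\cB$ is a polydisc and $\sigma$ is a Lagrangian section over $\cB$. Call $\cF^{(k)}\in\cS_k(\cB^\circ)$ \emph{extendable} if $Q_k$ extends to $M$. The set $M-M^\circ$ has complex codimension at least two, so
\begin{equation}\label{top}
H^2(M;\C)\xrightarrow{\ \cong\ }H^2(M^\circ;\C),\qquad H^3(M;\C)\hookrightarrow H^3(M^\circ;\C).
\end{equation}
Since $\cB$ is Stein, $H^j(M,\cO)=H^0(\cB,R^j\pi_*\cO_M)$. Hence (M) gives:
\begin{equation}\label{tf}
\text{a class in $H^2(M,\cO)$ that vanishes over a non-empty open set of $\cB$ is zero.}
\end{equation}
The following two propositions form the inductive step. In their proofs we omit the factor $\otimes\,S$.

\begin{proposition}\label{lift}
An extendable $\cF^{(k)}$ lifts to $\cS_{k+1}(\cB^\circ)$, and the extension of $Q_k$ lifts to a quantisation $Q'$ of $M$ of level $k+1$.
\end{proposition}

\begin{proof}
Cover $\cB^\circ$ by open sets $U_a$ with solutions $\cF_a$ that represent $\cF^{(k)}$, and let $\beta_{ab}$ be their differences. By Proposition~\ref{compare}(3), the torsors $\cT_{ab}$ define an $\cO$-gerbe on $M^\circ$ that is trivial on each $M_{U_a}$. Let $\tilde\beta\in H^2(M^\circ,\cO)$ be its class. Let $o\in H^2(M,\cH)$ be the obstruction to lifting $Q_k$ on $M$. The $Q(\cF_a)$ are local liftings of $Q_k$, so by Proposition~\ref{compare}(2) the restriction $o|_{M^\circ}$ is the image of $\tilde\beta$.

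Now use the exact sequence
\[ H^2(\C)\to H^2(\cO)\to H^2(\cH)\to H^3(\C) \]
on $M$ and on $M^\circ$. The image of $o$ in $H^3(M;\C)$ vanishes on $M^\circ$, so it vanishes by \eqref{top}. Thus $o$ is the image of some $\tilde o\in H^2(M,\cO)$. The difference $\tilde o|_{M^\circ}-\tilde\beta$ comes from $H^2(M^\circ;\C)$. By \eqref{top} we may change $\tilde o$ so that $\tilde o|_{M^\circ}=\tilde\beta$. Then $\tilde o$ vanishes on $M_{U_a}$, so $\tilde o=0$ by \eqref{tf}. Hence $o=0$, which gives $Q'$, and also $\tilde\beta=0$.

Since $\tilde\beta=0$, there are $\cO$-torsors $\cT_a$ on $M_{U_a}$ with $\cT_{ab}\cong\cT_b-\cT_a$. By (M) their classes are $\chi(\beta_a)$ for holomorphic 1-forms $\beta_a$ on $U_a$, and $\beta_{ab}=\beta_b-\beta_a$. The $d\beta_a$ glue to a closed 2-form on $\cB^\circ$. It extends to $\cB$, where it is exact. After subtracting a primitive we may assume that the $\beta_a$ are closed. Then the $d\cF_a-\beta_a$ glue to a section of $\cS_{k+1}$.
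\end{proof}

\begin{proposition}\label{extend}
Every lift $\cF^{(k+1)}\in\cS_{k+1}(\cB^\circ)$ of an extendable $\cF^{(k)}$ is extendable.
\end{proposition}

\begin{proof}
The liftings $Q_{k+1}$ and $Q'|_{M^\circ}$ of $Q_k$ differ by a class $e\in H^1(M^\circ,\cH)$. It suffices to show that $e$ extends to $M$, since we can then twist $Q'$ by the extension.

We first show that $\sigma^*e=0$ in $H^1(\cB^\circ,\Ocl)$. By Section~\ref{sec:level}, $\pm\sigma^*e$ is the difference between the obstructions to lifting $\cI_k$ to $Q_{k+1}$ and to $Q'$. The first vanishes, because $\cI_{k+1}$ is a lifting. The second vanishes, because $\cI_k$ extends over $\cB$ and $H^1(\cB,\Ocl)=0$. The last equality also shows that $\sigma^*e$ stays zero if we change $e$ by a class from $M$.

By \eqref{top}, the image of $e$ in $H^2(M^\circ;\C)$ extends to $M$. The image of this extension in $H^2(M,\cO)$ vanishes on $M^\circ$, so it is zero by \eqref{tf}. After changing $e$ by a class from $H^1(M,\cH)$, we may therefore assume that $e$ comes from some $\tilde e\in H^1(M^\circ,\cO)$. Consider the Leray sequence
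\[ 0\to H^1(\cB^\circ,\cO)\xrightarrow{\ \pi^*\ }H^1(M^\circ,\cO)\to H^0(\cB^\circ,R^1\pi_*\cO_M). \]
By (M) and Hartogs' theorem, the last group equals $H^1(M,\cO)$. After a further change by a class from $M$, we have $\tilde e=\pi^*f$ with $f\in H^1(\cB^\circ,\cO)$. The image of $f$ in $H^1(\cB^\circ,\Ocl)$ is $\sigma^*e=0$. Since $H^1(\cB^\circ;\C)=0$, we get $f=0$, and so $e=0$.
\end{proof}

The point of $\cS_0$ is extendable, since $Q_0=\cO_{M^\circ}$. By induction on $k$, every section of $\cS_k$ over $\cB^\circ$ is extendable and lifts to $\cS_{k+1}(\cB^\circ)$.

\subsection{The global problem}
\begin{proof}[Proof of Theorem~\ref{exist}]
Let $\cF^{(k)}\in\cS_k(\cB^\circ)$. To an open set $U\subset\cB$ assign the set of lifts of $\cF^{(k)}$ to $\cS_{k+1}(U-Z)$. By Section~\ref{sec:local}, this sheaf has sections near every point of $\cB$, including the points of $Z$. By \eqref{torsor} and Hartogs' theorem, it is a torsor under $\Ocl\otimes S$ on $\cB$. So it has a global section. Starting from $\cS_0$, we obtain a compatible sequence $\cF^{(k)}$, and its limit is a solution.
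\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
The series $G(ct;c\lambda,c\nu)-c^2G(t;\lambda,\nu)$ is a polynomial, and $G$ is even in $(\lambda,\nu)$. So $\C^*\times\{\pm1\}$ acts on solutions, and its fixed points are the homogeneous ones. If $\cF^{(k)}$ is fixed, then its lifts form a non-empty affine space over $H^0(\cB,\Ocl)\otimes S$. Averaging one lift over $S^1\times\{\pm1\}$ gives a homogeneous lift. This proves existence.

Two homogeneous solutions first differ in an even degree $k\geq2$, by a holomorphic 1-form on $\C^g$ of weight $2-k\leq0$. The weights are positive, so this form is zero. This proves uniqueness, and the same argument proves uniqueness in the unrefined case.

If $m=1$, then exchanging $\lambda$ and $\nu$ preserves homogeneous solutions, so it fixes $\cF^{\mathrm{can}}$. Also the monodromy $\gamma\mapsto\gamma+\langle\delta,\gamma\rangle\delta$ determines $\delta$, and hence $t$, up to sign. So the definition of a solution involves only $(\Lambda_\C,\langle\ ,\ \rangle,dP)$.
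\end{proof}

\subsection{Masses}\label{sec:mass}
An \emph{integrable system with $r$ masses} consists of a flat projective map $\pi:M\to\cB$ with connected $g$-dimensional fibres, and a principal bundle $\widehat M\to M$ for $\mathbb T=(\C^*)^r$ whose total space is a symplectic manifold. We require that $\widehat M\to\cB$ has Lagrangian fibres, and that the action of $\mathbb T$ is generated by functions $\mu_1,\dots,\mu_r$ on $\cB$, the masses. These are semipolarised systems in the sense of \cite{KS14}. The model is a moduli space of parabolic Higgs bundles with varying residues. Over each level set of $\mu$ the map $\pi$ is an integrable system.

The word nodal has the meaning of Definition~\ref{nodal}, with $s\in\C^{g+r-1}$. The set $Z$ has codimension two in $\cB$, so the systems at special values of the masses need not be nodal. The word conical refers to a $\C^*$-action on $\widehat M$ that commutes with $\mathbb T$.

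Now $\Lambda$ is the first homology of the fibres of $\widehat M$. The polarisation has kernel $H_1(\mathbb T)$, and the periods of this kernel are the $2\pi i\mu_j$. A frame consists of classes $a_i,b_i$ that form a symplectic basis modulo the kernel, such that $(z,\mu)$ are coordinates. The masses are central in $\cW$, and $\cF(z,\mu)$ is defined up to functions of $\mu$.

\begin{proof}[Proof of Theorem~\ref{mass}]
We repeat the argument with the following changes. Let $\Omega'$ be the sheaf of 1-forms along the level sets of $\mu$, and $\Omega'_{\mathrm{cl}}$ the subsheaf of closed ones.

\emph{Solutions.} The proof of Lemma~\ref{classical}(1)--(3) applies to $\widehat M$. The flow of $t$ has fixed points while $\mathbb T$ acts freely, so $dt$ is independent of the $d\mu_j$. Part (4) then follows by working on a level set. The rest of Section~\ref{sec:wave} holds with $\mu$ as a parameter, and \eqref{torsor} becomes a torsor under $\Omega'_{\mathrm{cl}}\otimes S$.

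\emph{Direct images.} Apply (M) on each level set. By base change, $h^j(M_b,\cO)=\binom gj$ for every $b$. By Grauert's theorem each $R^j\pi_*\cO_M$ is locally free on $\cB$ and commutes with base change. Hence $\chi:\Omega'\to R^1\pi_*\cO_M$ is an isomorphism.

\emph{Quantisations.} We quantise $\widehat M$, together with lifts of the $\mu_j$. The model lives on $V\times\mathbb T$ for $V\subset M$ small. Its Darboux coordinates include the $\mu_j$ and their conjugates $\theta_j$, which are logarithms of equivariant functions. Isomorphisms are required to fix the $\mu_j$. In (Q2) the Hamiltonian $h$ then commutes with the $\mu_j$, so it is a function on $M$. Thus (Q1)--(Q3) hold locally over $M$, with the same sheaf $\cH=\cO_M/\C$. We take $\sigma$ to be a Lagrangian section of $\widehat M$.

\emph{Quantum periods.} On $T^*U$ we use the coordinates $(z,\mu,p,\theta)$. The ideal $\cI$ is generated by the $p_i$ and $\theta_j$. The $\hat P_\gamma$ are given by \eqref{qper}, and by $\hat P_\gamma=P_\gamma$ on the kernel. In Lemma~\ref{indep} we must complete $(\hat z',\mu,\hat p')$ to a Darboux system by elements $\hat\theta_j'\in\cI$. At each order, the error in the brackets is a closed 2-form on $T^*U$ that vanishes on the level sets of $\mu$. When $U$ is a polydisc it equals $d(h_j\,d\mu_j)$, so it is removed by changing only the $\hat\theta_j'$. The ideal $\cI$ is then generated by the $\hat p_i'$ and $\hat\theta_j'-\alpha_j(\hat z',\mu)$, with $\alpha_j\,d\mu_j$ closed. So the $\alpha_j$ depend only on $\mu$, and we absorb them into the $\hat\theta_j'$.

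In Proposition~\ref{node} the pairs $(\mu_j,\theta_j)$ behave like the pairs $(z^j,p_j)$ with $j\geq2$. In Proposition~\ref{compare} the functions $v$ and $h$ are independent of $\theta$, so $\cT_{12}$ is a torsor on $M_U$.

\emph{The induction.} Statements \eqref{top} and \eqref{tf} hold for the total space $M$. In Proposition~\ref{lift} the $\beta_a$ are sections of $\Omega'$, and the last step uses the Poincar\'e lemma with parameters. Proposition~\ref{extend} is unchanged. Finally $H^1(\C^{g+r},\Omega'_{\mathrm{cl}})=0$, and in the conical case $\Omega'$ has no non-zero sections of weight at most zero. So the proofs of existence and uniqueness apply.
\end{proof}

\appendix
\section{Comparison with topological recursion}\label{sec:TR}

Let $(u,v)$ be local Darboux coordinates on $X$ in which the leaves are the level sets of $u$. Given a frame, let $B$ be the Bergman kernel normalised on the $a_i$. The correlators $\omega_{h,n}$ are defined by the recursion of \cite{EO}, with $\omega_{0,2}=B$ and kernel
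\[ \frac{\frac12\int_{\bar q}^{q}B(q_1,\cdot)}{(v(q)-v(\bar q))\,du(q)}, \]
where $q\mapsto\bar q$ is the local involution at a point of tangency. They do not depend on the choice of $(u,v)$ \cite{CNST}. For a function $f$ near the points of tangency, write $\Res f\omega$ for the sum of the residues at these points. A tangent vector $\xi$ to $\cB$ gives a holomorphic differential $df_\xi$, the derivative of $v\,du$ at fixed $u$. For $h\geq1$ the free energy satisfies
\begin{equation}\label{dF}
\xi(F_h)=\Res f_\xi\,\omega_{h,1}.
\end{equation}
We use four known facts.
\begin{enumerate}
\item[(A1)] The derivative of $\omega_{h,n}$ along $\xi$ at fixed $u$ is $\Res f_\xi\,\omega_{h,n+1}$. For $\xi=\partial_i$ we write $f_i$. Then $df_i=\oint_{b_i}B$, and pairing with $f_i$ is integration over $b_i$ \cite[Section~5]{EO}, \cite[Appendix~A]{CNST}.
\item[(A2)] Suppose that $B=B^0+d_1d_2\phi$ near the points of tangency, with $\phi$ holomorphic and symmetric. Then $\Res f\omega_{h,1}$ is a finite sum over connected stable graphs of genus $h$ with one leg, each weighted by the inverse order of its automorphism group. The vertices carry the correlators defined by $B^0$, the edges carry $\phi$, the leg carries $f$, and all are paired by residues \cite[Section~3]{DOSS}, \cite{KS18}.
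\item[(A3)] Consider a holomorphic family of discs with coordinate $v$, each mapping properly to a fixed disc in the $u$-plane and unramified near the boundary. Let $B$ vary holomorphically. Then the correlators, with arguments near the boundary, stay holomorphic in the parameters when ramification points collide \cite{BE}, \cite[Section~5]{BBCKS}.
\item[(A4)] The Gaussian curve is $u=\zeta+\zeta'$, $v=(\zeta-\zeta')/2$ with $\zeta\zeta'=t$, and $B=d\zeta_1d\zeta_2/(\zeta_1-\zeta_2)^2$. Its free energies $F_h^G$ are the coefficients of \eqref{Gun} \cite{IKT}. For this curve, \eqref{dF} and the first statement of (A1) hold with $\xi=\partial_t$ and $f_t=-\log\zeta$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{TR}]
\emph{The anomaly equation.} For $h\geq1$ the form $dF_h$ depends only on the span of the $a_i$. By \eqref{dF} and (A3) it is holomorphic at every smooth curve. In the frame $z+\tau\kappa w$ the cycle $a_i$ is replaced by $a_i+2\pi i\,\tau\kappa^{ij}b_j$, so $\partial_\tau B=-\kappa^{ij}df_i\,df_j$. The graphs with one edge in (A2), together with (A1), give
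\[ \partial_\tau\,dF_h=-\tfrac12\kappa^{ij}\,d\Big(\partial_i\partial_jF_{h-1}+\sum_{0<h'<h}\partial_iF_{h'}\,\partial_jF_{h-h'}\Big) \]
at a fixed point of $\cB$. Holding $z+\tau\kappa w$ fixed instead supplies the terms $h'=0$ and $h'=h$. This is \eqref{hae}, so $\sum_h\hbar^hF_h$ is a wave function by Lemma~\ref{heat}.

\emph{The gap.} We compare with a Gaussian neck, as in \cite{CCFZb}. By Hartogs' theorem it suffices to work at a general point of $D$. Use a conifold frame made from the vanishing cycle and cycles on the normalisation. The case $h=0$ is Lemma~\ref{classical}.

Near the node the curves have equations $(v-c(u,b))^2=Q(u,b)$, where $Q$ has a double zero on the nodal curve. By \cite[Proposition~3.1]{HM}, a change of the coordinate $u$, holomorphic in $b$, brings $Q\,du^2$ to the form $(u^2/4-t)\,du^2$. Comparing periods shows that $t=\pm z^1$. So, for the recursion, the neck is a part $|u|\leq\text{constant}$ of the Gaussian curve. Let $\Gamma$ be the union of its two boundary circles and the boundaries of small discs around the other points of tangency.

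Let $B^0$ be the Gaussian kernel when both arguments lie in the neck, $B$ when both lie in the discs, and zero otherwise. Near $\Gamma$, the correlators of $B^0$ with $n\geq1$ arguments are holomorphic in $b$ across $D$. On the discs this is (A3). On the neck it follows by induction, after writing the recursion as an integral over the boundary circles, where the kernel is holomorphic in $t$.

Away from the node, $B$ and $df_\xi$ are holomorphic in $b$ across $D$ \cite{Yam}. Both $B-B^0$ and $df_\xi-\xi(t)\,df_t$ have zero period around the neck. A holomorphic form on the neck with zero period has a primitive $\sum_{n>0}(\alpha_n\zeta^n+\alpha_n'\zeta'^n)$, where $\alpha_n$ is an integral over one boundary circle and $\alpha_n'$ over the other. Hence $B-B^0=d_1d_2\phi$ and, on the neck, $f_\xi=\xi(t)f_t+f'$. Here $\phi$ and $f'$ are single-valued, and holomorphic in $b$ across $D$ near $\Gamma$.

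Now expand \eqref{dF} by (A2). A pairing with $\phi$ or $f'$, or with $f_\xi$ on a disc, is an integral over $\Gamma$. By (A4), a pairing with $f_t$ replaces a Gaussian correlator with $n+1$ arguments by the $t$-derivative of the one with $n$ arguments. So every term is holomorphic across $D$, except the one with a single Gaussian vertex, no edges, and $f_t$ on the leg. That term is $\xi(t)\,\partial_tF_h^G$. Thus $F_h-F_h^G(t)$ is holomorphic across $D$, which is \eqref{gap}.

\emph{The conical case.} Scaling $v\,du$ by $c$ scales $dF_h$ by $c^{2-2h}$. So $\sum_h\hbar^hF_h$ and $\cF^{\mathrm{can}}|_{\lambda=\nu}$ are homogeneous unrefined solutions. They are equal by the uniqueness shown in the proof of Theorem~\ref{unique}.
\end{proof}

\end{document}
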